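\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The Saito vector field of a generic plane curve: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genzmer showed that the topology of the Saito vector field of a generic germ of plane curve is determined by the topological class of the curve. We give a short proof. No foliation has to be constructed: we take a generic element of the Saito module and deduce its properties from the vanishing of one cohomology group. A formula for the number of moduli follows.
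\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Saito vector field.}

Consider a reduced singular germ $C=\{f=0\}$ in $(\C^2,0)$. By a theorem of K.~Saito \cite{Saito}, the vector fields tangent to $C$ form a free module $\Der(\log C)$ of rank two. Two of them form a basis if and only if their wedge product is a unit times
\[
\theta=f\,\partial_x\wedge\partial_y .
\]
This is \emph{Saito's criterion}. An element of $\Der(\log C)$ is \emph{optimal} if its valuation $\nu$, that is its order at the origin, is as small as possible.

Let $E$ be the minimal desingularization of $C$, with dual tree $\A$, and let $X\in\Der(\log C)$. Let $q$ be a singular point of the total transform of $C$ at any stage of $E$, the first and last included. We write $X_q$ for the strict transform of $X$ at $q$, and $C_q$ for the germ at $q$ of the union of the strict transform of $C$ and the invariant exceptional components. Following Genzmer \cite{G3,G4}, we say that $X$ is \emph{Saito} for $C$ if $X_q$ is optimal for $C_q$ at every such point.

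\subsection*{Generic dimension of the moduli space of $C$.}

The interest of these fields comes from Zariski's problem of counting the moduli in a topological class of curves \cite{Zariski}. Genzmer solved it for irreducible curves in \cite{G1}, and for unions of smooth curves in \cite{G3}. He treated arbitrary curves in \cite{G4}, see also \cite{G5}, by means of the following result.

\begin{thm*}
Let $C$ be generic in its moduli space and let $X$ be a generic element of $\Der(\log C)$. Then $X$ is Saito for $C$. Color a vertex of $\A$ white if its component is invariant by the strict transform $X^E$, and black otherwise. Number it by the number of singular points of $X^E$ on that component. This colored numbered tree is determined by the topological class of $C$. More precisely:
\begin{enumerate}
\item The coloring is the only admissible dicriticity $\Delta$ of $\A$, in the sense of Definition \ref{def:adm}.
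\item At the center $q$ of the blowing-up that creates the vertex $s$,
\[
\nu(X_q)=\left\lfloor\frac{\nu(C_q)+\Delta_s-1}{2}\right\rfloor .
\]
\item Black components carry no singular point. Counted with multiplicities, the number of singular points on a white component, or of tangencies with a black one, is the integer $\iota_s$ given by \eqref{eq:iota} with $Z=Z_\Delta$.
\end{enumerate}
\end{thm*}

The field $X$ is generic here, as it is in the introduction of \cite{G4}. The same coloring, valuations and integers $\iota_s$ are obtained for every Saito field that is non dicritical at each step where some optimal field is non dicritical (Proposition \ref{prop:opt}). Some restriction of this kind is necessary (Example \ref{ex:tie}).

The proof in \cite{G4}, the only one we know for arbitrary curves, begins with a simultaneous induction on five properties of numbered trees. A foliation is then glued from local models and deformed towards a generic curve, using the deformation theory of \cite{Gomez} and a vanishing theorem from \cite{G1}. Its optimality comes from the lower bound of \cite{G2}. We use none of these results, and argue as follows.
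\begin{enumerate}
\item On the desingularization, $X$ is a section of a rank two bundle. The quotient by $X$ is a sheaf $\cN$, and the theorem reduces to $H^1(\cN)=0$.
\item For any curve, $H^1(\cN)$ is spanned by polar parts along leaves transverse to the black components.
\item Integrating along the leaves, each polar part is written as a bracket $[X,\xi]$. If $C$ is generic, such a bracket is a coboundary.
\end{enumerate}

Several ideas are borrowed. Admissibility, and the remark that it is forced by the indices of the foliation, come from \cite{G3}. The idea that a field tangent to a generic curve must follow every deformation of that curve is the basis of \cite{G1,G2}, and the bracket is the obstruction studied in \cite{Gomez}. Lemma \ref{lem:van} combines the usual method of removing one component at a time \cite{Laufer} with an argument of Camacho \cite{Camacho}; the resulting restriction on white components also appears in \cite[Proposition 1.4]{GH}. Our contribution is the reduction (1), the steps (2) and (3) that prove the vanishing, and the proof of Theorem \ref{thm:unique}.

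Section 2 shows that a tree has at most one admissible dicriticity. Section 3 proves the theorem and derives the number of moduli. Section 4 contains examples.

\section{Admissible dicriticities of the desingularization tree.}

From now on, $E:(M,D)\to(\C^2,0)$ is any nonempty sequence of blowing-ups such that $E^{-1}(C)$ has normal crossings and each center is a singular point of the reduced total transform of $C$. Its dual tree is still denoted by $\A$, and the strict transform of $C$ by $C^E$.

A vertex $s$ has a center $q_s$ and a component $D_s\subset D$. Its set of \emph{parents} $\mathfrak p_s$ consists of the components through $q_s$. We write $s'\geq s$ if $q_{s'}$ is equal or infinitely near to $q_s$. Let $\nu_s$ be the multiplicity at $q_s$ of the strict transform of $C$, and let $n_s=C^E\cdot D_s$. For the minimal desingularization, these data are equivalent to the topological class of $C$ \cite{Wall}.

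Let $\cE_s$ be the total transform in $M$ of the curve created by blowing up $q_s$. The $\cE_s$ form an orthogonal basis of the lattice of exceptional divisors, with $\cE_s^2=-1$. In particular this lattice is negative definite. Moreover,
\[
\sum_s a_sD_s=\sum_s\Big(a_s-\sum_{s'\in\mathfrak p_s}a_{s'}\Big)\cE_s .
\]
The divisor of $E^\star(dx\wedge dy)$ is $K=\sum\cE_s$, and that of $f\circ E$ is $C^E+\sum\nu_s\cE_s$.

\begin{defn}\label{def:adm}
A \emph{dicriticity} is an element $\Delta\in\{0,1\}^\A$. The vertex $s$ is white if $\Delta_s=1$ and black otherwise. Let $\delta_s$ be the number of its white parents, and $w_s$ the number of its white neighbours in $\A$. Put $D^\circ=\sum\Delta_sD_s$ and
\[
R_\Delta=\sum\nu_s\cE_s-K-D^\circ=\sum d_s\cE_s,\qquad d_s=\nu_s+\delta_s-\Delta_s-1 .
\]
For an exceptional divisor $Z$, put
\begin{equation}\label{eq:iota}
\iota_s=\begin{cases}2-Z\cdot D_s&\text{if $s$ is white,}\\ D_s^2-Z\cdot D_s&\text{if $s$ is black.}\end{cases}
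\end{equation}
The dicriticity $\Delta$ is \emph{admissible} if the inequalities
\begin{equation}\label{eq:adm}
\iota_s\geq n_s+w_s\quad(s\text{ white}),\qquad \iota_s\geq0\quad(s\text{ black})
\end{equation}
hold for the divisor $Z=Z_\Delta:=\sum\lfloor d_s/2\rfloor\,\cE_s$.
\end{defn}

This is the notion of \cite{G3,G4}. The configuration used there is $\epsilon_s=\iota_s-w_s$ at a white vertex and $\epsilon_s=\iota_s+2-w_s$ at a black one.

\begin{example}
For the cusp, $(\nu_s)=(2,1,1)$. The dicriticity $(1,1,0)$ gives $(d_s)=(0,0,2)$, $Z_\Delta=\cE_3$ and $(\iota_s)=(1,1,0)$. It is admissible.
\end{example}

\begin{thm}\label{thm:unique}
There is at most one admissible dicriticity.
\end{thm}

\begin{proof}
If $s$ is white, the adjunction formula gives $R_\Delta\cdot D_s=2-n_s-w_s$. So \eqref{eq:adm} reads
\[
(R_\Delta-Z)\cdot D_s\geq0\quad(s\text{ white}),\qquad (D_s-Z)\cdot D_s\geq0\quad(s\text{ black}).
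\]
Suppose that $\Delta\neq\Delta'$ are both admissible. Let $G$ be the sum of the components on which they differ, and $G_+$ the sum of those among them that are white for $\Delta$. Put $F=R_\Delta-Z_\Delta-Z_{\Delta'}+G_+$. Since $R_\Delta-R_{\Delta'}=G-2G_+$, we have
\begin{equation}\label{eq:F}
2F=(R_\Delta-2Z_\Delta)+(R_{\Delta'}-2Z_{\Delta'})+G .
\end{equation}
For a component $D_s$ of $G_+$,
\[
F\cdot D_s\geq(R_\Delta-Z_\Delta)\cdot D_s+(D_s-Z_{\Delta'})\cdot D_s\geq0 .
\]
As \eqref{eq:F} is symmetric in $\Delta$ and $\Delta'$, the same holds on the other components of $G$. Hence $F\cdot G\geq0$.

Now write $F=\sum a_s\cE_s$ and $G=\sum g_s\cE_s$, with integer coefficients. By \eqref{eq:F}, $g_s\leq2a_s\leq g_s+2$. Thus $a_s>0$ when $g_s>0$, and $a_s\leq0$ when $g_s<0$. At a minimal vertex of $G$ we have $g_s=1$. Therefore $F\cdot G=-\sum a_sg_s<0$, a contradiction.
\end{proof}

The existence of an admissible dicriticity will come from the geometry.

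\section{Vector fields tangent to a generic curve.}

For a coherent sheaf $\cG$ near $D$, let $H^i(\cG)$ be the stalk of $R^iE_\star\cG$ at the origin, that is, the cohomology of $\cG$ along $D$. We use Grauert's coherence, comparison and semicontinuity theorems \cite[Chapter III]{BS}. In particular $H^1(\cG)$ has finite dimension $h^1(\cG)$ and $H^2(\cG)=0$. Also $H^1(\cG)=\varprojlim H^1(\cG|_A)$, where $A$ runs over the effective exceptional divisors and $\cG|_A=\cG\otimes\cO_A$.

Recall that $H^1(\cO)=0$. If $A=\sum a_s\cE_s$ is effective, then $H^0(\cO(A))=H^0(\cO)$ by Hartogs' theorem. Hence $H^0(\cO_A(A))=0$, and Riemann--Roch gives
\begin{equation}\label{eq:RR}
h^1(\cO(A))=-\chi(\cO_A(A))=\frac{K\cdot A-A^2}{2}=\sum_s\frac{a_s(a_s-1)}{2}.
\end{equation}

For a dicriticity $\Delta$, let $V_\Delta$ be the sheaf of vector fields on $M$ tangent to $C^E+D^\circ$. It is locally free of rank two, with determinant $\cO(-K-C^E-D^\circ)$. The bivector $\theta$ lifts to a meromorphic section of $\det V_\Delta$ whose divisor is $R_\Delta$.

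\subsection{Generic curves and general vector fields.}

We label the branches of the curves in the topological class of $C$, which identifies their trees with $\A$. These curves have a classical description by Puiseux series \cite{Wall,Zariski}. Up to analytic equivalence, their branches are $x=\tau^{m_i}$, $y=\sum_{m_i\leq j\leq N}a_{ij}\tau^j$, with $N$ depending only on the class. Choose the series among their conjugates so that any two have the greatest possible contact. Fixing the characteristic exponents and the contacts then imposes linear equations and open conditions on the $a_{ij}$.

We thus get an algebraic family over an irreducible variety $B$. It contains every analytic type of the class, and it is desingularized simultaneously by blowing up sections. \emph{Generic} means outside a proper algebraic subset of $B$. By semicontinuity, a generic curve has the following property.
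\begin{itemize}
\item[(G)] For each of the finitely many pairs $(\Delta,Z)$ with $0\leq2Z\leq R_\Delta$, the number $h^1(V_\Delta(-Z))$ is minimal among the curves of the topological class.
\end{itemize}

A vector field tangent to a curve vanishes at its singular points. So every nonzero $X\in\Der(\log C)$ lifts holomorphically to $M$. Let $Z(X)$ be the exceptional part of the zero divisor of the lift. Dividing locally by an equation of $Z(X)$ gives $X^E$. Put $\Delta_s(X)=1$ if $X^E$ is tangent to $D_s$, and $\Delta_s(X)=0$ otherwise. We abbreviate $X_{q_s}$ and $C_{q_s}$ to $X_s$ and $C_s$. A blowing-up makes a field of valuation $\nu$ vanish on the new component to order $\nu$ in the dicritical case, and to order $\nu-1$ otherwise. Hence
\begin{equation}\label{eq:Z}
Z(X)=\sum_s\big(\nu(X_s)-\Delta_s(X)\big)\cE_s .
\end{equation}

Write the lift as $a\partial_u+b\partial_v$ near a general point of $D_s=\{u=0\}$, and put
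\[
\ell_s(X)=\min(2\ord_ua,\ 2\ord_ub+1)=2\ord_{D_s}Z(X)+\Delta_s(X).
\]
Then $X$ is a section of $V_\Delta(-Z)$ if and only if $\ell_s(X)\geq2\ord_{D_s}Z+\Delta_s$ for all $s$.

\begin{defn}
A field $X\in\Der(\log C)$ is \emph{general} if it minimizes every $\ell_s$.
\end{defn}

Let $\mathfrak m$ be the maximal ideal of $\C\{x,y\}$. The fields that do not minimize $\ell_s$ form a proper submodule containing $\mathfrak m\Der(\log C)$. So $X$ is general exactly when its class in
\[
\Der(\log C)/\mathfrak m\Der(\log C)\simeq\C^2
\]
avoids finitely many proper linear subspaces. A generic $X$ is therefore general. It also has an isolated zero, since the fields vanishing on a given branch of $C$ form a proper submodule.

Fix a general $X$, and put $\Delta=\Delta(X)$, $Z=Z(X)$ and $\cV=V_\Delta(-Z)$. Every element of $\Der(\log C)$ is a section of $\cV$.

The pair $(\Delta,Z)$ satisfies \eqref{eq:adm}. Indeed, on a white component, $X^E$ restricts to a nonzero section of $T_{D_s}(-Z)$. This section has $\iota_s$ zeros, and it vanishes at the $n_s+w_s$ points where $D_s$ meets another component of $C^E+D^\circ$. On a black component, the normal part of $X^E$ is a nonzero section of $\cO_{D_s}(D_s-Z)$. Its $\iota_s$ zeros are the tangencies.

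Since $X\notin\mathfrak m\Der(\log C)$, Saito's criterion provides $Y\in\Der(\log C)$ with $X\wedge Y=\theta$. So $\theta$ is a holomorphic section of $\det\cV$, and its divisor
\[
W=R_\Delta-2Z=\sum c_s\cE_s
\]
is effective. As a section of $\cV$, the field $X$ has no zero outside $D$ and vanishes identically on no $D_s$. Its zeros are thus finite in number. If $\cI$ is their ideal sheaf, the Koszul complex is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\cO\xrightarrow{\ X\ }\cV\xrightarrow{\ \omega\ }\cN:=\cI\cdot\cO(W)\to0,\qquad\omega(\eta)=\frac{X\wedge\eta}{\theta}.
\end{equation}
The module $H^0(\cO(W))$ is generated by $1=\omega(Y)$, so it equals $H^0(\cN)$. The inclusion $\cN\subset\cO(W)$ and \eqref{eq:RR} then give
\begin{equation}\label{eq:key}
h^1(\cN)=h^0(\cO/\cI)+\sum_s\frac{c_s(c_s-1)}{2}.
\end{equation}
All the terms on the right are nonnegative. We shall show that the left side is zero when $C$ satisfies (G).

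\subsection{A vanishing lemma.}

On each black component, choose a smooth point $p_s$ of $E^{-1}(C)$ at which $X^E$ is transverse to $D$. Let $\Gamma$ be the union of the germs of leaves through these points. The next lemma holds for every curve $C$.

\begin{lem}\label{lem:van}
For $k$ large, $H^1(\cN(k\Gamma))=0$.
\end{lem}

\begin{proof}
Put $\cG=\cN(k\Gamma)$, and let $e_s$ be the degree of the line bundle obtained from $\cG|_{D_s}$ by removing the torsion. We take $k$ so large that $e_s+2+D_s^2\geq w_s$ for every black $s$.

Let $D_s=\{u=0\}$ be white. The local fields $u\partial_u$ define a global section of $V_\Delta|_{D_s}$, independent of the coordinates. It is not proportional to $X^E$, whose restriction to $D_s$ is a nonzero tangent field. Applying $\omega$, we get a generically nonzero map $\cO(-Z)|_{D_s}\to\cG|_{D_s}$. Hence $e_s+2\geq\iota_s$.

Suppose that $H^1(\cG)\neq0$, and choose a minimal effective exceptional divisor $A$ with $H^1(\cG|_A)\neq0$. For a component $D_s$ of $A$, the kernel of $\cG|_A\to\cG|_{A-D_s}$ is a quotient of $\cG(D_s-A)|_{D_s}$. By minimality, this last sheaf has nonzero $H^1$. As $D_s\simeq\mathbb P^1$, this means
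\[
(A-D_s)\cdot D_s\geq e_s+2 .
\]
Let $A^\circ$ be the reduced sum of the white components of $A$. For each component $D_s$ of $A$ we obtain
\[
(A-A^\circ)\cdot D_s\geq
\begin{cases}\iota_s-w_s\geq0&\text{if $s$ is white,}\\ e_s+2+D_s^2-w_s\geq0&\text{if $s$ is black.}\end{cases}
\]
So $(A-A^\circ)^2\geq0$, and $A=A^\circ$ by negative definiteness.

We now have $\iota_s\leq(A-D_s)\cdot D_s$, which is the number of corners of $A$ on $D_s$. The field $X^E$ vanishes at every corner. It therefore has no other zero on $A$, and at each corner its restrictions to the two components have simple zeros. In other words, it reads there $au\partial_u+bv\partial_v$ with $a(0)b(0)\neq0$. The Camacho--Sad indices of the two components are $b(0)/a(0)$ and its inverse.

The dual graph of $A$ has no cycle. So we can choose $\lambda_s\in\C^\star$ such that the index of $D_s$ at each corner $D_s\cap D_{s'}$ is $-\lambda_{s'}/\lambda_s$. By the Camacho--Sad formula \cite{CS}, the indices along $D_s$ add up to $D_s^2$. This says that
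\[
\Big(\sum_{D_{s'}\leq A}\lambda_{s'}D_{s'}\Big)\cdot D_s=0
\]
for every component $D_s$ of $A$. This is impossible, because the intersection matrix of $A$ is invertible.
\end{proof}

\subsection{Deformation of $X$.}

Let $U_0\subset D$ be a small disc around a smooth point of $E^{-1}(C)$. Let $U_1$ be the complement in $D$ of a smaller closed disc. A section of a sheaf along the annulus $U_0\cap U_1$ is a cocycle, and defines a class in $H^1$.

\begin{lem}\label{lem:def}
Assume \textup{(G)}. Let $\xi$ be a holomorphic vector field defined near the closure of $U_0\cap U_1$ and vanishing on $D$. Then $[X,\xi]$ is a coboundary of $\cV$.
\end{lem}

\begin{proof}
Glue neighbourhoods of $U_0$ and $U_1$ in $M$ by the flow $\phi_t$ of $\xi$, which fixes $D$ pointwise. We obtain a threefold $\widetilde M$ with a submersion $t$ onto a small disc. Its fibers $M_t$ all contain $D$ and $C^E$, with the same intersection numbers, and $M_0=M$.

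In a threefold, a smooth ruled surface whose normal bundle has degree $-1$ on the rulings can be blown down to a smooth curve \cite{FN}. Applying this repeatedly, we contract the family of divisors $D$ by a proper map $\widetilde E:\widetilde M\to(\C^2\times\C,0)$ that preserves $t$. So $M_t$ desingularizes a curve with the same numbered tree as $C$, hence in the same topological class.

The sheaves $\cV_t=V_\Delta(-Z)$ on the surfaces $M_t$ form a vector bundle $\widetilde\cV$. The coherent sheaf $R^1\widetilde E_\star\widetilde\cV$ is supported on the $t$-axis, so it is a coherent sheaf on the disc. Since $R^2\widetilde E_\star\widetilde\cV=0$, its fiber at $t$ is $H^1(\cV_t)$. We have $0\leq2Z\leq R_\Delta$, so by (G) the dimension of this fiber is minimal at $t=0$. The sheaf is therefore free over $\C\{t\}$, and multiplication by $t$ is injective on it. The sequence
\[
0\to\widetilde\cV\xrightarrow{\ t\ }\widetilde\cV\to\cV\to0
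\]
now shows that $X$ extends to a section of $\widetilde\cV$.

Such an extension consists of sections $X^i(t)$ of $\cV$ along $U_i$, for $i=0,1$, with $X^i(0)=X$ and $X^0(t)=\phi_t^\star X^1(t)$. Differentiating at $t=0$ gives $[X,\xi]=\dot X^1(0)-\dot X^0(0)$.
\end{proof}

\begin{prop}\label{prop:main}
Assume \textup{(G)}. Then $X$ vanishes nowhere as a section of $\cV$, all the $c_s$ are $0$ or $1$, $Z=Z_\Delta$, and $\Delta$ is admissible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:van}, the connecting map $H^0(\cN(k\Gamma)/\cN)\to H^1(\cN)$ is onto. So $H^1(\cN)$ is spanned by the cocycles, on small annuli around the points $p_s$, given by germs at $p_s$ of sections of $\cN(k\Gamma)$.

Near $p_s$, choose flow box coordinates such that $D=\{u=0\}$, $\Gamma=\{v=0\}$ and $X=\varphi\,\partial_u$, where $\varphi$ is an equation of $Z$. There $\cV$ has the basis $X,\varphi\partial_v$. A germ of section of $\cN(k\Gamma)$ is thus of the form $h\,\omega(\varphi\partial_v)$ with $h\in v^{-k}\C\{u,v\}$. Put
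\[
\xi=\Big(\int_0^uh(u',v)\,du'\Big)\partial_v .
\]
This field is holomorphic near the annulus and vanishes on $D$. We have $[X,\xi]=h\varphi\,\partial_v-\xi(\varphi)\partial_u$, hence
\[
\omega([X,\xi])=h\,\omega(\varphi\partial_v).
\]
By Lemma \ref{lem:def}, this cocycle is a coboundary. Therefore $H^1(\cN)=0$.

By \eqref{eq:key}, $\cI=\cO$ and $c_s\in\{0,1\}$ for all $s$. Since $R_\Delta=2Z+W$, it follows that $Z=Z_\Delta$. We have already seen that $(\Delta,Z)$ satisfies \eqref{eq:adm}.
\end{proof}

\subsection{Optimality and proof of the main theorem.}

\begin{prop}\label{prop:opt}
Assume \textup{(G)}. For every $s$, the field $X_s$ is optimal for $C_s$, and it is non dicritical if some optimal field for $C_s$ is non dicritical. Conversely, any element of $\Der(\log C)$ with these properties is general.
\end{prop}

\begin{proof}
We work along the fiber $D^s=\bigcup_{s'\geq s}D_{s'}$ above $q_s$. Put
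\[
Z^s=\sum_{s'\geq s}\lfloor d_{s'}/2\rfloor\,\cE_{s'},\qquad\cV^s=V_\Delta(-Z^s).
\]
By \eqref{eq:Z} and Proposition \ref{prop:main}, $X_s$ lifts to a nowhere vanishing section of $\cV^s$. So we have an exact sequence
\[
0\to\cO\xrightarrow{\ X_s\ }\cV^s\xrightarrow{\ X_s\wedge\ }\det\cV^s\to0 .
\]
Let $\theta_s$ be the analogue of $\theta$ for the germ $C_s$. Its divisor as a section of $\det V_\Delta$ is supported on $D^s$, and has the same degree as $R_\Delta$ on each component of $D^s$. This divisor is therefore $\sum_{s'\geq s}d_{s'}\cE_{s'}$. As a section of $\det\cV^s$, the bivector $\theta_s$ then has the effective divisor $\sum_{s'\geq s}c_{s'}\cE_{s'}$, so it is holomorphic.

Since $H^1(D^s,\cO)=0$, there is a section $Y_s$ of $\cV^s$ with $X_s\wedge Y_s=\theta_s$. By Hartogs' theorem, $Y_s$ comes from a field at $q_s$ tangent to $C_s$. By Saito's criterion, $X_s$ and $Y_s$ form a basis of $\Der(\log C_s)$. Hence every $X'\in\Der(\log C_s)$ is a section of $\cV^s$. Along $D_s$, this gives
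\[
2\nu(X')-\Delta_s(X')\geq2\nu(X_s)-\Delta_s ,
\]
which is the first assertion.

For the converse, argue by induction on $s$. If a field with the stated properties has the same colors as $X$ at the parents of $s$, it defines the same curve $C_s$. It then has the same valuation and the same color as $X$ at $s$. By \eqref{eq:Z}, it has the same $\ell_s$ as $X$ for all $s$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $E$ be the minimal desingularization, and let $E'$ be obtained from it by blowing up once every node of $E^{-1}(C)$. For generic $C$ and $X$, the curve satisfies (G) and the field is general, both for $E$ and for $E'$. (If $C$ is a node, the tree of $E$ is empty and we only use $E'$.)

Every point $q$ in the definition of a Saito field is a center of $E'$. So $X$ is Saito, by Proposition \ref{prop:opt} applied to $E'$.

Proposition \ref{prop:main} for $E$ and Theorem \ref{thm:unique} give (1). Statement (2) is the equality $Z=Z_\Delta$, in view of \eqref{eq:Z} and $\nu(C_s)=\nu_s+\delta_s$.

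The integers $\iota_s$ have been identified above with the counts in (3). The field $X^E$ vanishes nowhere as a section of $V_\Delta$, so its singular points lie on $C^E+D^\circ$. At a point $q$ where this curve meets a black component, $C_q$ is smooth, so the optimal field $X_q$ is regular. This proves (3). The data in (1), (2) and (3) are all computed from the numbered tree, hence from the topological class.

It remains to count the singular points without multiplicities. Over the regular two-dimensional local ring $\C(B)[x,y]_{(x,y)}$, the logarithmic fields of the generic member of the family form a free module. By Saito's criterion, a basis of it specializes to a basis $X_1(b),X_2(b)$ for all $b$ in a dense open set $B'\subset B$. Elements of $\mathfrak m\Der(\log C)$ vanish on $D$ as sections of $\cV$. So the singular points of $X^E$ on $D$ depend only on the class of $X$ modulo this submodule, and we may take
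\[
X=\lambda_1X_1(b)+\lambda_2X_2(b),\qquad\lambda\in\C^2 .
\]
These points are the zeros on $D$ of a section of $T_M(-Z_\Delta)$ that depends algebraically on $(b,\lambda)$. Their number on $D_s$ is thus a constructible function on the irreducible variety $B'\times\C^2$. It is constant on a dense open subset.
\end{proof}

\subsection{Generic dimension of the moduli space.}

Let $\Theta$ be the sheaf of vector fields on $M$ tangent to $E^{-1}(C)$. For generic $C$, the number $h^1(\Theta)$ is the generic dimension of the moduli space \cite[Theorem 4.2]{Mattei}.

\begin{cor}\label{cor:dim}
If $C$ is generic and $\Delta$ is the admissible dicriticity, then
\[
h^1(\Theta)=\sum_{s\in\A}\left\lfloor\frac{(\nu_s+\delta_s-\Delta_s-2)^2}{4}\right\rfloor+\sum_{s\ \mathrm{black}}(D_s^2+1).
\]
\end{cor}

\begin{proof}
Twisting \eqref{eq:koszul} by $Z$ gives $0\to\cO(Z)\to V_\Delta\to\cO(Z+W)\to0$. The last map is onto on global sections, since $\omega(Y)=1$. By \eqref{eq:RR},
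\[
h^1(V_\Delta)=\sum_s\binom{\lfloor d_s/2\rfloor}{2}+\sum_s\binom{\lceil d_s/2\rceil}{2}=\sum_s\left\lfloor\frac{(d_s-1)^2}{4}\right\rfloor .
\]
The quotient $V_\Delta/\Theta$ is the direct sum of the normal bundles $\cO_{D_s}(D_s)$ of the black components. Each of them has $h^0=0$ and $h^1=-D_s^2-1$.
\end{proof}

\section{Examples}

\begin{example}[\emph{A Saito field that is not general}]\label{ex:tie}
Take $f=xy(x-y)(y-x^2)$. This is the singularity $T_{2,4,6}$, whose topological class contains a single analytic type of curve \cite{AGV}. So $C$ is generic. The fields
\[
X_1=(y-x^2)(x\partial_x+y\partial_y),\qquad X_2=(x-y)(x\partial_x+2y\partial_y)
\]
satisfy $X_1\wedge X_2=\theta$ and form a basis. Optimal fields therefore have valuation $2$. Since $X_2$ is non dicritical, the first component is white for a general field.

However, $X_1-xX_2$ is optimal and dicritical. In the chart $y=xv$, its strict transform is
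\[
(v-2x+xv)\,\partial_x+v(v-1)\,\partial_v .
\]
Its only singular point on the divisor is the node $x=v=0$ of the strict transform of $C$. There the eigenvalues are $-2$ and $-1$, and the eigendirections are the tangents of the two branches. It follows that $X_1-xX_2$ is Saito, although its first component is black. Optimality at every step is thus not enough to determine the coloring.
\end{example}

\begin{example}[\emph{Union of $r$ cusps}]
Consider the topological class of $\prod_{i=1}^r(y^2+a_ix^3)=0$, with distinct nonzero $a_i$ and $r$ even. Here $(\nu_s)=(2r,r,r)$. The dicriticity $(1,1,0)$ gives $(d_s)=(2r-2,r-1,r+1)$ and $(\iota_s)=(2,1,\frac r2-1)$, so it is admissible. By Corollary \ref{cor:dim}, the number of moduli is
\[
(r-1)(r-2)+\frac{(r-2)^2}{4}+\frac{r^2}{4}=\frac{(r-1)(3r-5)+1}{2},
\]
in agreement with \cite{G4,HH}.
\end{example}

\begin{example}[\emph{A branch with two Puiseux pairs}]
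For the class of $(t^9,t^{12}+t^{17})$, we have $(\nu_s)=(9,3,3,3,3,2,1,1)$. The dicriticity $(1,1,1,0,1,1,1,0)$ gives
\[
(d_s)=(7,2,3,4,1,1,1,2),\qquad(\iota_s)=(1,2,1,0,2,1,1,0),
\]
and is admissible. The two black components have self-intersections $-2$ and $-1$. The number of moduli is $9+1+2-1=11$, as found in \cite{G4}.
\end{example}

\end{document}
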